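\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\fS}{\mathfrak S}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\TrHol}{\mathrm{TrHol}}
\newcommand{\wri}{\mathrm{wr}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\dC}{\partial\mathcal C}
\newcommand{\til}{\widetilde}
\newcommand{\wh}{\widehat}

\begin{document}

\title[Quantum trace and quantum holonomy via endpoints]
{The ${\rm SL}_2$ quantum trace and Gabella's quantum holonomy via endpoints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The trace of the monodromy along a loop in a triangulated surface has two quantizations, the quantum trace of Bonahon and Wong and the quantum holonomy of Gabella. Kim, L\^e and Son proved that, for every stated tangle, the two differ by an explicit power of the quantum parameter. We give a short proof of their theorem. Over a triangle, every exponent involved is a sum over pairs of endpoints, and the comparison reduces to the duplication formula for the sawtooth function. Over a biangle, the comparison follows from the Kauffman relation. Neither an enumeration of lifted diagrams nor the Reshetikhin-Turaev invariant is needed.
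\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Quantization of trace functions}

Let $\fS$ be a punctured surface with an ideal triangulation $\Delta$. Quantum Teichm\"uller theory, founded by Chekhov and Fock \cite{CF} and by Kashaev \cite{Kash}, replaces coordinates on the Teichm\"uller space of $\fS$ by variables that commute up to powers of a parameter $q=\omega^4$. The trace of the monodromy along a loop is a Laurent polynomial in the square roots of the exponentiated shear coordinates. To quantize it, one must decide which powers of $\omega$ accompany each monomial.

\subsection{The quantum trace and the quantum holonomy}

Bonahon and Wong \cite{BW} place the loop in $\fS\times(-1,1)$ and multiply the contributions of its pieces in order of elevation. The result is the quantum trace $\Tr^\omega_\Delta$, on which the quantization of Allegretti and Kim \cite{AK} is based. Gabella \cite{G}, building on Galakhov, Longhi and Moore \cite{GLM}, instead lifts the loop to a branched double cover and weights each lift by its writhe. The result is the quantum holonomy $\TrHol^\omega_\Delta$.

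Kim, L\^e and Son \cite{KLS} corrected and extended Gabella's definition, and proved the following theorem. The surface may have boundary, and $\dC$ is an integer determined by the endpoints of the tangle.

\begin{theorem}[\cite{KLS}; Theorem \ref{thm:main} below]
Every stated oriented VH-tangle $(K,s)$ in $\fS\times(-1,1)$ satisfies
\[
\Tr^\omega_\Delta(K,s)=\omega^{2\wri(K)}\,\omega^{\dC(K,s)}\,\TrHol^\omega_\Delta(K,s).
\]
\end{theorem}

\subsection{The proof, and earlier work}

Both sides are state sums over triangles and biangles. As in \cite{KLS}, we compare them factor by factor and let the boundary corrections cancel. We replace the two local comparisons, which make up almost all of the original proof.

For a triangle, \cite[\S\S5.2--5.3]{KLS} goes through the relative positions, states and orientations of two arcs, and reads the writhes of their lifts from pictures. We use pairs of \emph{endpoints} instead. A triangle and its double cover are both discs, and in a disc the writhe is a sum of sawtooth functions of the endpoints. Four times the sawtooth of the cover minus twice the sawtooth of the triangle is a square wave. This wave gives $\dC$ for two endpoints on the same side, and the commutation exponent for two endpoints on different sides.

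For a biangle, \cite[\S\S5.4--5.5]{KLS} compares both constructions with the Reshetikhin-Turaev invariant. We twist the Bonahon-Wong trace directly. Gabella's crossing matrices then come from the Kauffman relation, and his height exchange matrices come from the crossing matrices. We also make explicit a normalization that the definition of the biangle holonomy needs; see Remark \ref{rem:H4}.

Several related ideas are known. Gabella \cite[\S1]{G} predicted that Weyl ordering would match the intersections of lifts. The commutation form of the quantum variables was identified with an intersection form on the double cover by Bonahon and Liu \cite{BL} and Bonahon and Wong \cite{BW2}, and for surfaces with boundary by Korinman and Quesney \cite{KQ}. Neitzke and Yan \cite[\S9.2]{NY} conjectured that the odd part of their $\mathfrak{gl}_2$ nonabelianization map, a different lifting construction, is the quantum trace. Panitch and Park \cite{PP} proved this using stated $\mathfrak{gl}_2$ and $\mathfrak{gl}_1$ skein modules. Our square wave is an elementary form of this passage to the odd part. Computing the intersection number of two chords from their endpoints is classical; see for instance \cite[\S2]{Lab}.

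Sections \ref{sec:QT}--\ref{sec:G} collect the definitions, and Section \ref{sec:proof} contains the whole proof. Besides standard facts on tangle diagrams, it uses only the construction of the quantum trace in \cite{BW}, recalled in Propositions \ref{prop:BWbiangle} and \ref{prop:statesum}. No result of \cite{KLS} is used.

\section{Quantum Teichm\"uller theory}\label{sec:QT}

\subsection{Surfaces and triangulations}

Let $\fS=\Sigma\setminus\mathcal P$, where $\Sigma$ is a compact oriented surface and $\mathcal P$ is a finite set meeting every component of $\partial\Sigma$. The components of $\partial\fS$ are the \emph{boundary arcs}. We always orient boundaries \emph{clockwise}, that is, with the surface on the right. A disc with two, three or six boundary points removed is a \emph{biangle}, \emph{triangle} or \emph{hexagon}, and its boundary arcs are its \emph{sides}.

Fix an ideal triangulation $\Delta$ of $\fS$, whose edges include the boundary arcs. We regard every triangle of $\Delta$ as having three sides of its own, even if it is self-folded. Fix $\omega\in\mathbb C^*$ and put $q=\omega^4$. We identify the signs $\pm$ with $\pm1$.

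\subsection{The Chekhov-Fock algebra}

Let $\Lambda$ be the free abelian group on the sides of all the triangles of $\Delta$. Define a skew-symmetric bilinear form $\varepsilon$ on $\Lambda$ as follows: $\varepsilon(a,b)=1$ if the side $b$ comes next after the side $a$ clockwise around a triangle, and $\varepsilon(a,b)=0$ for sides of different triangles. Consider the $\mathbb C$-algebra with basis $\{Z^u\}_{u\in\Lambda}$ and product
\begin{equation}\label{eq:torus}
Z^uZ^v=\omega^{\varepsilon(u,v)}Z^{u+v}.
\end{equation}
It is the tensor product of the triangle algebras of \cite{BW}, written in the basis of Weyl-ordered monomials.

For $e\in\Delta$, let $d_e\in\Lambda$ be the sum of the one or two sides lying along $e$, and put $Z_e=Z^{d_e}$. The elements $Z_e^{\pm1}$ generate the \emph{Chekhov-Fock algebra} $\mathcal T^\omega_\Delta$. Its Weyl-ordered monomials are
\begin{equation}\label{eq:weyl}
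\Big[\prod_eZ_e^{b_e}\Big]_{\rm Weyl}=Z^{\sum_eb_ed_e}.
\end{equation}

\section{Bonahon-Wong quantum trace}\label{sec:BW}

\subsection{Tangles}

\begin{definition}[tangles]
A \emph{tangle} is a compact framed $1$-manifold $K$ properly embedded in $\fS\times(-1,1)$, with upward vertical framing at its endpoints. The coordinate in $(-1,1)$ is the \emph{elevation}, and $x\prec y$ means that $x$ has strictly smaller elevation than $y$.
\begin{itemize}
\item $K$ is a \emph{V-tangle} if its endpoints over each boundary arc have distinct elevations. It is a \emph{VH-tangle} if they also have distinct projections to $\fS$. \emph{V-isotopies} and \emph{VH-isotopies} are isotopies within these classes.
\item A \emph{state} is a map $s:\partial K\to\{+,-\}$.
\item A VH-tangle over a biangle, triangle or hexagon is \emph{level} if each component is a vertically framed arc of constant elevation joining two different sides, and these elevations are distinct.
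\end{itemize}
\end{definition}

We represent VH-tangles by diagrams, with upward vertical framing, together with the order $\prec$ on each boundary arc. Two such data give VH-isotopic tangles exactly when they are related by isotopies of diagrams and framed Reidemeister moves; see \cite{O}. In an oriented diagram, a crossing is \emph{positive} if the upper strand passes from the left of the lower strand to its right, and \emph{negative} otherwise. The \emph{writhe} $\wri(K)$ is the sum of the signs of the crossings.

\begin{definition}[the twist; \cite{KLS}]
Let $(K,s)$ be a stated oriented VH-tangle. For distinct endpoints $x,y$ over the same boundary arc, put $\sgn(x,y)=1$ if $y$ comes after $x$ in the clockwise direction, and $\sgn(x,y)=-1$ if it comes before. For endpoints over different boundary arcs, put $\sgn(x,y)=0$. Define
\[
\dC(K,s)=\sum_{x\prec y}\sgn(x,y)\,s(x)s(y),
\qquad
\theta(K,s)=2\,\wri(K)+\dC(K,s).
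\]
\end{definition}

Here and below, $\sum_{x\prec y}$ runs over all pairs of endpoints with $x\prec y$. Both $\wri$ and $\dC$, and hence $\theta$, are invariant under VH-isotopy.

\subsection{Biangle quantum trace}

Call the two sides of a biangle $B$ \emph{in} and \emph{out}. For a VH-tangle $L$ over $B$, number the endpoints $x_1,\dots,x_m$ on the in side counterclockwise and the endpoints $y_1,\dots,y_n$ on the out side clockwise. Thus both numberings start near the same vertex.

Let $V$ have basis $\xi_+,\xi_-$, and write $\xi_{ij}=\xi_i\otimes\xi_j$. A complex-valued function $F$ of stated tangles defines linear maps $F(L):V^{\otimes m}\to V^{\otimes n}$: the coefficient of $\bigotimes_j\xi_{s(y_j)}$ in the image of $\bigotimes_i\xi_{s(x_i)}$ is $F(L,s)$. The \emph{composite} $L\circ L'$ is obtained by gluing the in side of $L$ to the out side of $L'$. It is defined when the numbered endpoints match in their order $\prec$ and, for oriented tangles, in orientation.

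\begin{proposition}[biangle quantum trace; {\cite[Prop.~13, Lem.~14]{BW}}]\label{prop:BWbiangle}
There is a complex-valued function $\Tr_B$ of V-isotopy classes of stated unoriented tangles over $B$ with the following properties.
\begin{enumerate}
\item[(B1)] $\Tr_B(L\circ L')=\Tr_B(L)\,\Tr_B(L')$.
\item[(B2)] $\Tr_B$ is an algebra homomorphism on the Kauffman bracket skein algebra with $A=\omega^{-2}$. In particular, its values multiply when one stated tangle is stacked above another. Moreover, for any orientation, a crossing of sign $\pm$ may be replaced by $\omega^{\mp2}$ times its oriented smoothing plus $\omega^{\pm2}$ times its other smoothing.
\item[(B3)] An arc without crossings joining the two sides has value $1$ if its two states agree, and $0$ otherwise.
\item[(B4)] Let an arc without crossings have both endpoints $p,p'$ on one side, with $\sgn(p,p')=1$. Put $\eta=1$ if $p\prec p'$, and $\eta=-1$ otherwise. The value is $\omega^{-\eta}$ if $(s(p),s(p'))=(+,-)$, it is $-\omega^{-5\eta}$ if $(s(p),s(p'))=(-,+)$, and it is $0$ if $s(p)=s(p')$.
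\end{enumerate}
\end{proposition}

\subsection{State-sum formula}

Doubling every edge of $\Delta$ gives the \emph{split triangulation} $\wh\Delta$. It cuts $\fS$ into one biangle for each edge of $\Delta$ and one triangle for each triangle of $\Delta$. Write $K_B$ and $K_t$ for the parts of a tangle $K$ over a biangle $B$ and a triangle $t$.

\begin{definition}[good position and juncture-states]
A VH-tangle $K$ is in \emph{good position} if its diagram is transverse to the arcs of $\wh\Delta$, has no crossing on them, and every $K_t$ is level.
\begin{itemize}
\item A \emph{juncture-state} $J$ assigns a sign to each point of $K$ over the arcs of $\wh\Delta$. Its restrictions to the pieces are also denoted by $J$.
\item For $x\in\partial K_t$, let $\bar x\in\Lambda$ be the side of $t$ under $x$. For a component $k$ of $K_t$ with endpoints $x,x'$, put $u(k)=J(x)\,\bar x+J(x')\,\bar x'$.
\item $J$ is \emph{admissible} if no such component has endpoints with $\varepsilon(\bar x,\bar x')=1$, $J(x)=-$ and $J(x')=+$.
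\end{itemize}
\end{definition}

\begin{proposition}[state-sum formula; {\cite[\S6]{BW}}]\label{prop:statesum}
Every VH-tangle is VH-isotopic to one in good position. The quantum trace is invariant under V-isotopy, and for $K$ in good position it is given by
\begin{equation}\label{eq:BW}
\Tr^\omega_\Delta(K,s)=\sum_J\ \prod_B\Tr_B(K_B,J)\ \prod_t\ \prod_{k\subset K_t}Z^{u(k)}.
\end{equation}
Here $J$ runs over the admissible juncture-states extending $s$, and the components $k$ of $K_t$ are multiplied from left to right in order of increasing elevation.
\end{proposition}

\section{Gabella's quantum holonomy}\label{sec:G}

We use the version of Gabella's construction given in \cite[\S4]{KLS}.

\subsection{Branched double cover}

The double cover associated with $\Delta$ has one branch point in each triangle, and the preimages of the points of $\mathcal P$ carry signs. Only its local description is needed. Over a triangle $t$ it is a hexagon $\til t$ whose vertices are alternately $+$ and $-$. Over a biangle it consists of two copies of the biangle, with the two vertices signed $(+,-)$ in one copy and $(-,+)$ in the other.

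\begin{definition}[Gabella lifts]\label{def:lift}
Suppose that an oriented arc in one of these covers has an endpoint on a side. Its \emph{state} there is the sign of the vertex of that side which lies to the right of the arc.
\begin{itemize}
\item Let $(L,s)$ be a stated oriented level tangle over $t$. Its \emph{Gabella lift} $\til L$ is the level tangle over $\til t$ obtained as follows. Replace each arc $k$ by an embedded arc at the same elevation, running from a preimage of the initial point of $k$ to a preimage of its terminal point. The two preimages of a point give opposite states, and we take the one prescribed by $s$.
\item Let $(L,s)$ be a stated oriented level tangle over $B$, with equal states at the two ends of each arc. Its Gabella lift $\til L$ is obtained by lifting each arc to the copy of $B$ in which it has the prescribed state.
\end{itemize}
\end{definition}

The writhe $\wri(\til L)$ is computed in the cover. It does not depend on the choice of the embedded arcs, for instance by Lemma \ref{lem:disc}.

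\subsection{Biangle quantum holonomy}

Call a VH-tangle over $B$ \emph{standard} if $x_1\succ x_2\succ\cdots$ and $y_1\succ y_2\succ\cdots$. The \emph{elementary} tangles are the following, with arbitrary orientations unless specified:
\begin{itemize}
\item the arc $I$ without crossings that joins the two sides;
\item the \emph{cup} $U$ and the \emph{cap} $N$, which are standard arcs without crossings, having both ends on the out side and on the in side respectively;
\item the \emph{crossings} $X_\pm$, which are standard and consist of two arcs running across $B$ in the same direction and crossing once, with sign $\pm$;
\item the \emph{height exchanges} $Y_\pm$, which consist of two arcs running across $B$ without crossings, with $x_1\succ x_2$, $y_1\prec y_2$ for $Y_+$, and $x_1\prec x_2$, $y_1\succ y_2$ for $Y_-$.
\end{itemize}

\begin{proposition}[biangle quantum holonomy]\label{prop:H}
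There is exactly one complex-valued function $H$ of VH-isotopy classes of stated oriented tangles over $B$ with the following properties.
\begin{enumerate}
\item[(H1)] $H(L\circ L')=H(L)\,H(L')$.
\item[(H2)] $H(L_1\cup L_2,s)=H(L_1,s)\,H(L_2,s)$ if one of $L_1,L_2$ lies entirely above the other and their diagrams are separated by an arc joining the two sides of $B$.
\item[(H3)] $H(I)={\rm id}$, $H(U)(1)=\xi_{+-}-q\,\xi_{-+}$, $H(X_-)=H(X_+)^{-1}$, $H(Y_-)=H(Y_+)^{-1}$, and the remaining elementary tangles act by
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|ccc}
 & \xi_{ii} & \xi_{+-} & \xi_{-+}\\ \hline
H(N) & 0 & -q^{-1} & 1\\
H(X_+) & q^{-1}\xi_{ii} & \xi_{-+} & \xi_{+-}+(q^{-1}-q)\,\xi_{-+}\\
H(Y_+) & \xi_{ii} & \xi_{+-}+(q-q^{-1})\,\xi_{-+} & \xi_{-+}
\end{array}
\]
\item[(H4)] If $L$ is level, then $H(L,s)=q^{-\wri(\til L)}$ when each arc has equal states at its two ends, and $H(L,s)=0$ otherwise.
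\end{enumerate}
\end{proposition}

We prove this in \S\ref{sec:biangle}, together with the formula $H=\omega^{-\theta}\Tr_B$.

\begin{remark}\label{rem:H4}
Only (H1)--(H3) are listed in \cite[\S4.2]{KLS}. These rules do not reach every VH-tangle. If a tangle is built from elementary ones by the operations in (H1) and (H2), then the endpoints on a side, if there are at least two, split into an initial and a final block, one above the other. This fails for four endpoints with elevations in the order $2,4,1,3$. Rule (H4), which is the rule that Gabella uses over triangles, covers the remaining tangles. It does not alter the invariant of \cite{KLS}, because the function constructed in \cite[\S5.5]{KLS} is $\omega^{-\theta}\Tr_B$ on all tangles.
\end{remark}

\subsection{Quantum holonomy}

\begin{definition}[quantum holonomy; \cite{G,KLS}]
Let $(K,s)$ be a stated oriented VH-tangle over $\fS$, moved into good position by a VH-isotopy. For a juncture-state $J$, let $\til K^J_t$ be the Gabella lift of $(K_t,J)$. For $e\in\Delta$, let $b_e(J)$ be the sum of the values of $J$ over a chosen one of the two copies of $e$ in $\wh\Delta$. Put
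\begin{equation}\label{eq:G}
\TrHol^\omega_\Delta(K,s)=\sum_J\ \prod_BH(K_B,J)\ \prod_tq^{-\wri(\til K^J_t)}\ \Big[\prod_eZ_e^{b_e(J)}\Big]_{\rm Weyl},
\end{equation}
where $J$ runs over the admissible juncture-states extending $s$.
\end{definition}

\section{Equality of the two constructions}\label{sec:proof}

\subsection{The main theorem}

\begin{theorem}[main theorem; \cite{KLS}]\label{thm:main}
Let $\fS$ be a surface, possibly with boundary, with an ideal triangulation $\Delta$, and let $\omega\in\mathbb C^*$. For every stated oriented VH-tangle $(K,s)$ in $\fS\times(-1,1)$,
\[
\Tr^\omega_\Delta(K,s)=\omega^{\theta(K,s)}\,\TrHol^\omega_\Delta(K,s).
\]
In particular, \eqref{eq:G} does not depend on the choices made, and the two quantizations agree on every simple loop placed at constant elevation with vertical framing.
\end{theorem}

\begin{lemma}[additivity of the twist]\label{lem:add}
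Cut a stated oriented VH-tangle along ideal arcs into VH-tangles, and give the two copies of each cut point the same state. Then $\theta$ of the tangle is the sum of the values of $\theta$ on the pieces.
\end{lemma}

\begin{proof}
Each crossing lies in exactly one piece. The two copies of a cutting arc have opposite boundary orientations, so their contributions to $\dC$ cancel.
\end{proof}

\subsection{Triangle factors}

For an endpoint $x$ of an oriented arc, put $\iota(x)=1$ if $x$ is initial and $\iota(x)=-1$ if $x$ is terminal. Let $\psi_n$ be the \emph{sawtooth function} of period $n$, given by
\[
\psi_n(r)=\frac12-\frac rn\qquad(0<r<n).
\]
It is odd, has constant slope, and jumps by $+1$ at each multiple of $n$.

\begin{lemma}[writhe from endpoints]\label{lem:disc}
Let $L$ be an oriented level tangle over a triangle or hexagon, whose boundary circle is parametrized clockwise by $\mathbb R/n\mathbb Z$. Denoting an endpoint and its parameter by the same letter, we have
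\[
\wri(L)=\sum_{x\prec y}\iota(x)\iota(y)\,\psi_n(y-x).
\]
\end{lemma}

\begin{proof}
Both sides are sums over pairs of distinct arcs. Let $a$ run from $x$ to $x'$, and let a higher arc $b$ run from $y$ to $y'$. This pair contributes $f(y')-f(y)$ to the right-hand side, where
\[
f(z)=\psi_n(z-x')-\psi_n(z-x).
\]
The slopes cancel, so $f$ is constant on each of the two intervals into which $x$ and $x'$ divide the circle. When $z$ moves clockwise through $x'$, it passes from the left of $a$ to the right of $a$, and $f$ jumps by $+1$. Hence $f(y')-f(y)$ is the net number of times that $b$ passes from the left of $a$ to its right. This number is $\wri(a\cup b)$.
\end{proof}

\begin{lemma}[triangle factors]\label{lem:triangle}
Let $(L,s)$ be a stated oriented level tangle over a triangle $t$, with Gabella lift $\til L$. Then
\[
\sum_{x\prec y}\varepsilon(\bar x,\bar y)\,s(x)s(y)=\theta(L,s)-4\,\wri(\til L).
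\]
\end{lemma}

\begin{proof}
Parametrize the boundary circles of $t$ and $\til t$ clockwise by $\mathbb R/3\mathbb Z$ and $\mathbb R/6\mathbb Z$. Do this so that the vertices are the integers, the covering is reduction modulo $3$, and the vertex $j$ of $\til t$ has sign $(-1)^j$. Let $\til x$ be the endpoint of $\til L$ over $x\in\partial L$. An arc entering $\til t$ through the side $(j,j+1)$ has the vertex $j$ on its right, and an arc leaving through this side has $j+1$ on its right. Therefore
\begin{equation}\label{eq:state}
\iota(x)=(-1)^{\lfloor\til x\rfloor}s(x).
\end{equation}

Put $\chi=4\psi_6-2\psi_3$. For $0<r<3$ we have $\chi(r)=(2-\frac{2r}3)-(1-\frac{2r}3)=1$. Since $\chi$ is odd and has period $6$, it equals $-1$ on $(-3,0)$ and satisfies $\chi(r+3)=-\chi(r)$. Apply Lemma \ref{lem:disc} to $\til L$ and to $L$, and substitute \eqref{eq:state}:
\[
4\,\wri(\til L)-2\,\wri(L)=\sum_{x\prec y}(-1)^{d}\,\chi(\til y-\til x)\;s(x)s(y),
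\qquad d=\lfloor\til y\rfloor-\lfloor\til x\rfloor .
\]
Here $\til x$ and $\til y$ are represented by real numbers.

The coefficient $(-1)^d\chi(\til y-\til x)$ is unchanged when $3$ is added to $\til y$, because both factors change sign. To evaluate it we may thus assume that $d\in\{-1,0,1\}$. Then $d=\varepsilon(\bar x,\bar y)$, and $|\til y-\til x|<2$, so $\chi(\til y-\til x)$ is the sign of $\til y-\til x$. The coefficient is therefore $\sgn(x,y)$ if $d=0$, and $-d$ if $d=\pm1$. In both cases it equals $\sgn(x,y)-\varepsilon(\bar x,\bar y)$. Hence
\[
4\,\wri(\til L)-2\,\wri(L)=\dC(L,s)-\sum_{x\prec y}\varepsilon(\bar x,\bar y)\,s(x)s(y).\qedhere
\]
\end{proof}

\subsection{Biangle factors}\label{sec:biangle}

A \emph{slice} is a standard tangle over $B$ made of one of $U,N,X_\pm$ and any number of copies of $I$, placed side by side. Because it is standard, these constituents can be taken to lie one above another.

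\begin{lemma}[decomposition]\label{lem:gen}
Every oriented VH-tangle over $B$ is VH-isotopic to a composite of level tangles and slices.
\end{lemma}

\begin{proof}
The endpoints on a side have distinct elevations, so they can be slid along the side into standard order, each at its own elevation. Performing this motion in a collar and undoing it in a second collar does not change the VH-isotopy class. Doing so on both sides writes the tangle as $P\circ L_0\circ P'$, with $P,P'$ level and $L_0$ standard.

Rotate each crossing in the diagram of $L_0$ so that both strands point toward the out side. Put the diagram in general position, and cut it into strips that each contain at most one cup, cap or crossing. Give every cut the standard order. Each strip is then a slice or a level tangle. Their composite has the same diagram and boundary orders as $L_0$, so it is VH-isotopic to $L_0$.
\end{proof}

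The \emph{charges} $c^{\rm in}$ and $c^{\rm out}$ of a stated tangle over $B$ are the sums of its states on the two sides. The next lemma includes Proposition \ref{prop:H}.

\begin{lemma}[biangle factors]\label{lem:biangle}
The function
\[
H(L,s):=\omega^{-\theta(L,s)}\,\Tr_B(L,s)
\]
is the only one satisfying {\rm(H1)--(H4)}. It vanishes unless $c^{\rm in}=c^{\rm out}$.
\end{lemma}

\begin{proof}
The rules prescribe the values on level tangles, slices and composites, so uniqueness follows from Lemma \ref{lem:gen}. We check that the function $H$ just defined obeys them. Rule (H1) follows from (B1) and Lemma \ref{lem:add}. Note also that on diagrams without crossings $H$ does not depend on the orientation.

\smallskip
\emph{Rule {\rm(H4)}.} Let $L$ be level. By (B2) and (B3), $\Tr_B(L,s)$ is $1$ if each arc $a$ has the same state $s_a$ at both ends, and is $0$ otherwise. In the first case we must show that $\theta(L,s)=4\,\wri(\til L)$. Put $o_a=1$ if $a$ runs from in to out, and $o_a=-1$ otherwise.

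Consider an arc $a$ and a higher arc $b$, and put $w=\wri(a\cup b)$. Suppose first that both run from in to out. Their pair of endpoints on the in side has $\sgn=1$ exactly when $b$ starts to the left of $a$. Their pair on the out side has $\sgn=1$ exactly when $b$ ends to the right of $a$. So these two signs add up to $2w$. For arbitrary orientations they add up to $2o_ao_bw$. Thus the two arcs contribute $2w(1+o_as_a\,o_bs_b)$ to $\theta$. They lift to the same copy of $B$ exactly when $o_as_a=o_bs_b$, so this is four times their contribution to $\wri(\til L)$.

\smallskip
\emph{Rule {\rm(H3)}.} The value on $I$ is a case of (H4). For an arc as in (B4) with opposite states, $\theta=-\eta$. So $H$ is $1$ for $(s(p),s(p'))=(+,-)$ and $-q^{-\eta}$ for $(-,+)$. The cup has $(p,p',\eta)=(y_1,y_2,-1)$ and the cap has $(p,p',\eta)=(x_2,x_1,1)$, which gives $H(U)$ and $H(N)$.

Put $E=H(U)H(N)$, so that
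\[
E\xi_{ii}=0,\qquad E\xi_{+-}=-q^{-1}\xi_{+-}+\xi_{-+},\qquad E\xi_{-+}=\xi_{+-}-q\,\xi_{-+}.
\]
The oriented smoothing of $X_\pm$ is a level pair of parallel arcs, and the other smoothing is $U\circ N$. Both have writhe $0$ and the same $\dC$ as $X_\pm$. Hence (B2) gives
\[
H(X_\pm)=\omega^{\mp2}\big(\omega^{\mp2}\,{\rm id}+\omega^{\pm2}E\big)=q^{\mp1}\,{\rm id}+E.
\]
This is the required $H(X_+)$, and $H(X_-)$ is its inverse because $E^2=-(q+q^{-1})E$.

Let $P$ be the level tangle of two arcs that run from in to out and cross once, with $x_1\succ x_2$. Its crossing is positive, so $H(P)\xi_{ij}=q^{-\delta_{ij}}\xi_{ji}$ by (H4). A second Reidemeister move gives $Y_+=P\circ X_-$. Thus $H(Y_+)=H(P)(q\,{\rm id}+E)$, which fixes $\xi_{ii}$ and $\xi_{-+}$ and sends $\xi_{+-}$ to $\xi_{+-}+(q-q^{-1})\xi_{-+}$. Finally, $Y_-\circ Y_+$ is VH-isotopic to a level pair of parallel arcs, so $H(Y_-)=H(Y_+)^{-1}$.

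\smallskip
\emph{Charges.} The functions $H$ and $\Tr_B$ have the same zeros. By (H3) and (H4), on elementary and level tangles they vanish unless $c^{\rm in}=c^{\rm out}$. This property passes to slices by (B2), and then to all tangles by (B1) and Lemma \ref{lem:gen}.

\smallskip
\emph{Rule {\rm(H2)}.} By (B2), $\Tr_B(L_1\cup L_2,s)=\Tr_B(L_1,s)\Tr_B(L_2,s)$. The two diagrams do not cross each other. On pairs $x\prec y$ with one endpoint in each tangle, $\sgn(x,y)$ has one constant value on the out side and the opposite value on the in side. So, as in \cite[\S5.5]{KLS},
\[
\theta(L_1\cup L_2,s)-\theta(L_1,s)-\theta(L_2,s)=\pm\big(c_1^{\rm out}c_2^{\rm out}-c_1^{\rm in}c_2^{\rm in}\big),
\]
where $c_i^{\rm in},c_i^{\rm out}$ are the charges of $(L_i,s)$. By the previous step, this is zero whenever $\Tr_B(L_1,s)\Tr_B(L_2,s)\ne0$.
\end{proof}

\subsection{Proof of the main theorem}

Since $\Tr^\omega_\Delta$ and $\theta$ are invariant under VH-isotopy, we may assume that $K$ is in the good position used in \eqref{eq:G}. We compare the terms of \eqref{eq:BW} and \eqref{eq:G} belonging to one juncture-state $J$. For a triangle $t$, put $u_t=\sum_{x\in\partial K_t}J(x)\,\bar x$. By \eqref{eq:torus} and Lemma \ref{lem:triangle},
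\[
\prod_{k\subset K_t}Z^{u(k)}
=\omega^{\sum_{x\prec y}\varepsilon(\bar x,\bar y)J(x)J(y)}\,Z^{u_t}
=\omega^{\theta(K_t,J)}\,q^{-\wri(\til K^J_t)}\,Z^{u_t}.
\]
For a biangle $B$, Lemma \ref{lem:biangle} gives
\[
\Tr_B(K_B,J)=\omega^{\theta(K_B,J)}\,H(K_B,J).
\]
If the two charges of some $(K_B,J)$ differ, both terms vanish. Otherwise $J$ has the same sum $b_e(J)$ over both copies of each edge $e$, so $\sum_tu_t=\sum_eb_e(J)\,d_e$. Since $\varepsilon(u_t,u_{t'})=0$ for $t\neq t'$, equations \eqref{eq:torus} and \eqref{eq:weyl} give
\[
\prod_tZ^{u_t}=\Big[\prod_eZ_e^{b_e(J)}\Big]_{\rm Weyl}.
\]
By Lemma \ref{lem:add}, the exponents $\theta(K_t,J)$ and $\theta(K_B,J)$ add up to $\theta(K,s)$. Thus each term of \eqref{eq:BW} is $\omega^{\theta(K,s)}$ times the corresponding term of \eqref{eq:G}, and Theorem \ref{thm:main} follows. \qed

\end{document}
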